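# Slow quenches in the Kitaev ladder: exact power laws for all periodic patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the residual energy scales with the quench rate $1/\tau$ in every half-filled periodic $Z_2$ sector of the two-legged Kitaev ladder. We prove that it lies between two positive multiples of $\tau^{-\nu/(\nu+1)}$, where $\nu$ is the lowest order to which the gap vanishes anywhere along the quench. When one critical point dominates, we also obtain the amplitude. Every positive integer $\nu$ is shown to occur, in a sector of period $O(\nu^4)$; this establishes the sequence of exponents anticipated by Sen and Vishveshwara. Paperfolding patterns of period $p=4,8,16,\dots$ give the explicit exponents $(p+4)/(p+8)$. Of the four period 8 patterns previously assigned the exponent $2/3$, one has that exponent, two have $3/4$ and one has $1/2$.

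---

The Kibble-Zurek argument links the excitations left by a slow quench to the exponents of the quantum critical point (QCP) that was crossed [1,2]. In one dimension, and for dynamical exponent $z=1$, it predicts a density proportional to $\tau^{-\nu/(\nu+1)}$, where $\nu$ is the correlation length exponent. Models of the Kitaev type [3] add a further ingredient: conserved $Z_2$ variables divide the Hilbert space into sectors, each with its own critical behavior. Sen and Vishveshwara [4] studied a two-legged ladder of this kind. They found the power $1/2$ in its ground state sector and, by a scaling argument and numerics, the power $2/3$ in a sector of period 4. They proposed that sectors whose Fermi points are connected through $q$ intermediate states would give $(q+1)/(q+2)$. In this Letter, we derive the power law of every half-filled periodic sector and find exactly which exponents the ladder supports.

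The proposal was restated in Ref. [5]. Thakurathi et al. [6] noted that no sector with an exponent beyond $2/3$ had been found. Using perturbation theory and numerics, they obtained the higher exponents for cosine potentials, whose low-energy dynamics is that of a non-linear quench [7]. Those potentials take more than two values and so do not describe $Z_2$ sectors. On the rigorous side, a narrowly avoided linear crossing was treated by Hagedorn [8], and sequences of higher-order crossings by Higuchi and Watanabe [9]. The latter work takes each crossing to be nearly adiabatic or nearly sudden, and shows that interference can cancel the leading transition amplitude. The residual energy is governed by the regime between these limits. We control that regime here, and show that interference cannot change the exponent. We then construct the missing sectors.

The ladder of Ref. [4] has couplings $J_1\sigma^x_n\sigma^y_{n+1}$ along each leg, with $J_1>0$, and $J_3\sigma^z\sigma^z$ on each rung. As shown there, a Jordan-Wigner transformation gives

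$$H=\sum_n\left[-2J_1(f^\dagger_{n+1}f_n+f_n^\dagger f_{n+1})+J_3s_n(2f_n^\dagger f_n-1)\right].\tag{1}$$

The signs $s_n=\pm1$ are conserved and fix the plaquette invariants $W_n=-s_ns_{n+1}$. The quench is $\lambda\equiv J_3/J_1=t/\tau$, starting from the lowest state of the sector at $\lambda=-\infty$. The residual energy $E_r$ is the excess energy per site, in units of $J_3$, of the infinite system as $t\to\infty$. With $\epsilon=1/(2J_1\tau)$, each fermion obeys

$$i\epsilon\,\partial_\lambda\psi=h\psi,\qquad (h\psi)_n=-\psi_{n+1}-\psi_{n-1}+\lambda s_n\psi_n .\tag{2}$$

If the signs have a non-zero mean $\bar s$, number conservation forces $E_r\ge2|\bar s|$ for all $\tau$. We therefore consider half-filled patterns, which have period $p=2m$ with $m$ signs of each kind. Constants denoted by $C$ may depend on the pattern. We write $\asymp$ when a ratio stays between two positive constants, and $\simeq$ when it tends to one.

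Let us label the Bloch modes by $\psi_{n+p}=(-1)^me^{i\theta}\psi_n$, with $|\theta|\le\pi$. Each mode has $p$ levels $E_1\le\dots\le E_p$. If $P(\theta)$ is the final number of fermions in the upper $m$ levels, then

$$E_r=\frac4p\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,P(\theta).\tag{3}$$

By Floquet theory [10], each level is even in $\theta$ and strictly monotonic on $[0,\pi]$. Neighboring levels move in opposite directions, and these directions do not depend on the potential. The case $\lambda=0$ shows that $E_m$ decreases and $E_{m+1}$ increases. These two levels can therefore meet only at $\theta=0$, where they are separated from all the others.

At $\theta=0$ the matrix $h$ is real and symmetric. By Rellich's theorem [11], the two middle levels can be written as $e(\lambda)\pm\Delta(\lambda)$, where $e$, $\Delta$ and the corresponding real eigenvectors are analytic. The hopping term has norm at most 2, so $E_m<0<E_{m+1}$ for $|\lambda|>2$. Hence $\Delta$ has finitely many zeros $\lambda_j$, near which

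$$\Delta\simeq g_j(\lambda-\lambda_j)^{\nu_j},\qquad g_j\ne0 .\tag{4}$$

These are the QCPs, and we call $\nu_j$ the order of $\lambda_j$. They always include $\lambda=0$. They are placed symmetrically about it, since $\psi_n\to(-1)^n\psi_n$ maps $h(\lambda)$ to $-h(-\lambda)$.

We establish three results.

(i) Let $\nu=\min_j\nu_j$ and $\alpha=\nu/(\nu+1)$. In every half-filled periodic sector,

$$E_r\asymp(J_1\tau)^{-\alpha}\qquad\text{as }\tau\to\infty.\tag{5}$$

If $\lambda=0$ is the only QCP of order $\nu$, and $g$ is its coefficient in Eq. (4), then

$$E_r\simeq\frac{I_\nu}{\pi}\,|g|^{1/(\nu+1)}\,(2J_1\tau)^{-\alpha}.\tag{6}$$

Here $I_\nu$ is the integral over all real $k$ of the excitation probability for the Hamiltonian $u^\nu\sigma_z+k\sigma_y$, with the time $u$ running from $-\infty$ to $\infty$. It is finite and positive.

(ii) For each $p=4,8,16,\dots$, an explicit pattern of period $p$ has a single QCP, with $\nu=p/4+1$ and $|g|=2/p$.

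(iii) For every integer $\nu\ge1$, some pattern of period $O(\nu^4)$ has a single QCP, of order $\nu$.

To prove (i), we first reduce each mode to two levels. We use the adiabatic theorem in the following form [12], with primes denoting $\lambda$ derivatives. Let a spectral projector $\Pi$ of $h$ be separated from the remaining spectrum by a gap $G$. The evolution generated by $h+i\epsilon[\Pi',\Pi]$ transports $\Pi$ exactly. Since $\|h'\|=1$ and $h''=0$, it differs from the true evolution by at most $C\epsilon\,(\max G^{-2}+\int G^{-3}d\lambda)$.

It follows that $\sqrt P=O(\epsilon)$ for $|\theta|\ge\theta_0$, where $\theta_0$ is small and fixed. The ranges $|\lambda|\ge3$, where $G\ge2(|\lambda|-2)$, also contribute only $O(\epsilon)$ to $\sqrt P$. In the remaining region, we apply the theorem to the middle pair and to the groups of levels below and above it. Up to $O(\epsilon)$, $\sqrt P$ is then the modulus of the transition amplitude for

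$$F^\dagger hF-i\epsilon F^\dagger F',$$

where the two columns of $F(\theta,\lambda)$ are a smooth orthonormal basis for the pair. Multiples of the identity in this Hamiltonian can be dropped.

We choose $F=QF_0(F_0^TQF_0)^{-1/2}$, where $Q$ projects on the pair and $F_0$ consists of the real eigenvectors at $\theta=0$. Write the traceless part of $F^\dagger hF$ as $\mathbf b\cdot\boldsymbol\sigma$. Reversing $\theta$ complex conjugates both $h$ and $F$, so $b_y$ is odd in $\theta$ while $b_x$ and $b_z$ are even. Thus $b_x=O(\theta^2)$ and

$$b_y=v(\lambda)\,\theta+O(\theta^3),\qquad b_z=\Delta(\lambda)+O(\theta^2).\tag{7}$$

Each remainder is the indicated power of $\theta$ times a smooth function.

At a QCP, degenerate perturbation theory in $\theta$ identifies $v_j=v(\lambda_j)$, up to a sign, with the Wronskian $\psi_0\tilde\psi_1-\psi_1\tilde\psi_0$ of the two eigenvectors. They are independent solutions of the same recurrence, so $v_j\ne0$ and $z=1$. At $\lambda=0$ they span the same space as $\sqrt{2/p}\cos(\pi n/2)$ and $\sqrt{2/p}\sin(\pi n/2)$, which gives $|v|=2/p$.

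We may also take $b_x=0$. Indeed, let $\eta(\lambda)$ be a smooth cutoff which equals 1 near the QCPs and is supported where $v\neq0$. The smooth vector $(1,-\eta b_x/b_y,-(1-\eta)b_x/b_z)$ is orthogonal to $\mathbf b$ and has the form $(1,O(\theta),O(\theta^2))$. The small rotation of the basis which aligns it with the $x$ axis preserves Eq. (7). The basis at $\theta=0$ stays real, so $-iF^\dagger F'$ is a multiple of $\sigma_y$ up to $O(\theta)$.

For $\theta\ne0$, write $\mathbf b=\omega(0,\sin\beta,\cos\beta)$ with $\omega>0$. The rotation $e^{i\beta\sigma_x/2}$ takes us to the instantaneous eigenstates $|\pm\rangle$. After the diagonal terms are removed, the Schrödinger equation becomes

$$\chi'=-iK\chi,\qquad K=\xi e^{2i\Phi}\sigma_++{\rm h.c.},\qquad \Phi=\int_0^\lambda\left(\frac\omega\epsilon+\mu\right)d\lambda ,\tag{8}$$

where $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. The coefficients satisfy

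$$\xi=\beta'/2+O(1),\qquad \xi'=\beta''/2+O(1+|\beta'|),\qquad |\mu|\le C(|\sin\beta|+|\theta|).$$

We now bound the transitions produced by Eq. (8). Define $\rho_j=|\lambda-\lambda_j|+|\theta|^{1/\nu_j}$. Near $\lambda_j$, Eq. (7) gives $\omega\asymp\rho_j^{\nu_j}$, $\mathbf b'=O(\rho_j^{\nu_j-1})$ and $\mathbf b''=O(\rho_j^{\nu_j-2})$. Hence $\xi=O(\rho_j^{-1})$ and $\xi'=O(\rho_j^{-2})$. The matrix $\Xi=\frac{\epsilon\xi}{2i\omega}e^{2i\Phi}\sigma_++{\rm h.c.}$ is therefore $O(\epsilon\rho_j^{-\nu_j-1})$, and

$$[(1+i\Xi)\chi]'=[\,i(\Xi'-K)+\Xi K\,]\,\chi .$$

The bracket on the right is $O(\epsilon\rho_j^{-\nu_j-2})$. Away from the QCPs, both it and $\Xi$ are $O(\epsilon)$. Integrating, we find that the propagator of Eq. (8) over any interval differs from the identity by at most

$$C\epsilon\sum_j(\min\rho_j)^{-\nu_j-1},\tag{9}$$

with the minima taken over that interval. Setting $\theta=\epsilon^\alpha\kappa$ and using $\rho_j\ge|\theta|^{1/\nu_j}$, we obtain for all modes

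$$P\le C\min(1,|\kappa|^{-2-2/\nu}).\tag{10}$$

This is integrable in $\kappa$, which proves the upper bound in Eq. (5).

Next, we let $\epsilon\to0$ with $\kappa$ in a compact interval that excludes zero. From here on, $\lambda_1<\dots<\lambda_r$ denote only the dominant QCPs, those of order $\nu$. Around each of them we take the window $\lambda=\lambda_j+\epsilon^{1/(\nu+1)}u$, with $|u|\le R$. Outside these windows, Eq. (9) bounds the error by $CR^{-\nu-1}+o(1)$. This includes any QCP of order $n>\nu$, for which $\epsilon|\theta|^{-1-1/n}\to0$.

Inside a window, $\epsilon^{-\alpha}\,\mathbf b\cdot\boldsymbol\sigma$ converges uniformly, together with its $u$ derivative, to

$$H_j=g_ju^\nu\sigma_z+v_j\kappa\,\sigma_y ,\tag{11}$$

whose eigenvalues we call $\pm\omega_j$. Let $S_j(\kappa)\in SU(2)$ be the propagator of Eq. (8) for $H_j$ over the whole $u$ axis, with phase $\int_0^u\omega_j\,du$. It exists and is continuous in $\kappa$, because $\partial_u\beta$ is integrable, locally uniformly in $\kappa\neq0$. The estimate (9), applied to $H_j$, shows that $S_j\to1$ as $\kappa\to\infty$.

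Finally, $\int|\mu|\,d\lambda\to0$, since $\sin\beta\to0$ except at the QCPs. Taking $\epsilon\to0$ and then $R\to\infty$, we find $P=|\mathcal A|^2+o(1)$ uniformly in $\kappa$, where

$$\mathcal A=\langle+|S_r\,e^{-i\phi_{r-1}\sigma_z}S_{r-1}\cdots e^{-i\phi_1\sigma_z}S_1|-\rangle,\qquad \phi_j=\frac1\epsilon\int_{\lambda_j}^{\lambda_{j+1}}\omega\,d\lambda .\tag{12}$$

For $r=1$, rescaling $u$ gives $\int|\mathcal A|^2d\kappa=|g|^{1/(\nu+1)}I_\nu/|v|$. Eq. (10) allows us to take the limit inside Eq. (3), and $|v|=2/p$ then yields Eq. (6).

It remains to show that $I_\nu>0$ and that the terms in Eq. (12) cannot cancel for all $\kappa$. We restrict attention to $1\le\kappa\le2$ and examine how the phases depend on $\kappa$. Eq. (7) gives $\partial_\theta\omega=v^2\theta/\omega+O(\theta)$ and $|\partial^2_\theta\omega|\le C/\omega$. The integral $\Omega_j=\int_{\lambda_j}^{\lambda_{j+1}}d\lambda/\omega$ diverges as $\theta\to0$, and the divergence comes from the QCPs, where $v\ne0$. Therefore

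$$\partial_\kappa\phi_j\asymp\epsilon^{2\alpha-1}\Omega_j,\qquad|\partial_\kappa^2\phi_j|\le C\,\partial_\kappa\phi_j .\tag{13}$$

A QCP of order $n$ contributes to $\Omega_j$ an amount of order $\theta^{1/n-1}$ if $n\ge2$, and of order $\ln(1/\theta)$ if $n=1$.

There are thus two kinds of phases. If $\nu=1$, or if a QCP of higher order lies between $\lambda_j$ and $\lambda_{j+1}$, then $\partial_\kappa\phi_j\to+\infty$. We call such a phase fast. Otherwise we call it slow. For a slow phase $\nu\ge2$, and dominated convergence gives

$$\partial_\kappa\phi_j\to\kappa\int_0^\infty\left(\frac{v_j^2}{\omega_j}+\frac{v_{j+1}^2}{\omega_{j+1}}\right)du .$$

Integrating over $\kappa$, we get

$$\phi_j=(\gamma_j+\gamma_{j+1})\,\kappa^{1+1/\nu}+\delta_j+o(1),\qquad \gamma_j\kappa^{1+1/\nu}\equiv\int_0^\infty(\omega_j-|g_j|u^\nu)\,du .\tag{14}$$

The $\gamma_j$ are positive constants, and $\delta_j$ depends only on $\epsilon$. Given any sequence $\epsilon\to0$, we pass to a subsequence on which the $\delta_j$ converge modulo $2\pi$. Cutting the product in Eq. (12) at the fast phases divides it into blocks, each of which now has a limit.

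We claim that the entries of each limiting block are non-zero for almost every $\kappa$. For $\nu=1$, a block is a single $S_j$, and the claim follows from the Landau-Zener formula [13],

$$|\langle+|S_j|-\rangle|^2=\exp(-\pi v_j^2\kappa^2/|g_j|).\tag{15}$$

For $\nu\ge2$, define

$$T_j=e^{-i\gamma_j\kappa^{1+1/\nu}\sigma_z}\,S_j\,e^{-i\gamma_j\kappa^{1+1/\nu}\sigma_z}.$$

This replaces the asymptotic phase $\int\omega_j\,du$ by $\int|g_ju^\nu|\,du$. Up to constant matrices on either side, $T_j$ is therefore the scattering matrix of $H_j$ in the interaction picture of $g_ju^\nu\sigma_z$.

In that picture the equation is $\partial_uy=-i\kappa Z(u)y$, where $Z$ is off-diagonal with entries proportional to $\exp[\pm2ig_ju^{\nu+1}/(\nu+1)]$. On each half-line, $Z$ has a primitive $Z_1=O(|u|^{-\nu})$, and

$$\partial_u[(1+i\kappa Z_1)y]=\kappa^2Z_1Zy .$$

For complex $\kappa$, we apply Gronwall's inequality to this equation when $|u|\ge C(1+|\kappa|)^{1/\nu}$, where $\|\kappa Z_1\|\le1/2$, and to the original equation for smaller $|u|$. The limits $u\to\pm\infty$ exist locally uniformly in $\kappa$. Thus $T_j$ extends to an entire function, with

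$$\|T_j(\kappa)\|\le\exp[C(1+|\kappa|)^{1+1/\nu}].\tag{16}$$

Apart from diagonal unitary factors at its ends, a block is a product of $T_j$'s and constant matrices $e^{-i\delta_j\sigma_z}$. This product is entire of order less than 2, and lies in $SU(2)$ for $\kappa>0$. Since $S_j\to1$, its diagonal entries behave for $\kappa\to+\infty$ as constant phases times $\exp(\mp2i\kappa^{1+1/\nu}\sum\gamma_j)$. In particular, they do not vanish identically.

Suppose that an off-diagonal entry vanished identically. Then both would, and the unit determinant would leave the diagonal entries without complex zeros. By Hadamard's factorization theorem, they would be exponentials of linear functions of $\kappa$. This contradicts the growth of their phase as $\kappa^{1+1/\nu}$. The claim follows, and for a block consisting of one $S_j$ it gives $I_\nu>0$.

We can now complete the lower bound. Expand Eq. (12) according to which level is occupied while each fast phase accumulates. Up to an overall phase,

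$$\mathcal A=\mathcal A_0(\kappa)+\sum_{\mathcal S}\mathcal A_{\mathcal S}(\kappa)\exp\Big(2i\sum_{j\in\mathcal S}\phi_j\Big)+o(1).\tag{17}$$

Here $\mathcal S$ runs over the non-empty sets of fast phases, and the coefficients are continuous and independent of $\epsilon$. The term $\mathcal A_0$ describes excitation in the first block followed by survival in the upper level. It is a product of block entries, so it is non-zero almost everywhere.

All the fast phases increase with $\kappa$. By Eq. (13) and integration by parts, each exponential in Eq. (17) has a vanishing integral in the limit against any smooth function, and hence against any continuous one. Thus $\int_1^2\mathcal A\mathcal A_0^*\,d\kappa\to\int_1^2|\mathcal A_0|^2d\kappa$. The Cauchy-Schwarz inequality gives

$$\liminf\int_1^2P\,d\kappa\ \ge\ \int_1^2|\mathcal A_0|^2d\kappa\ >\ 0 .$$

Every sequence $\epsilon\to0$ has a subsequence with this property. Hence $\epsilon^{-\alpha}E_r$ is bounded away from zero, and (i) is proved.

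With the dynamics reduced to the zeros of $\Delta$, we turn to finding them for a given pattern. We use transfer matrices, which were applied at zero energy to the static phases of periodic sectors in Ref. [5]. The transfer matrix of $h\psi=E\psi$ over one period, multiplied by $(-1)^m$, is

$$M(E,\lambda)=\prod_{n=m}^{1}[1+(\lambda s_{2n}-E)\sigma_+]\,[1-(\lambda s_{2n-1}-E)\sigma_-],\tag{18}$$

with $n=m$ on the left. The levels solve ${\rm tr}\,M=2\cos\theta$. In terms of $U=1+\lambda\sigma_+$ and $L=1+\lambda\sigma_-$,

$$M(0,\lambda)=U^{s_p}L^{-s_{p-1}}\cdots U^{s_2}L^{-s_1}.\tag{19}$$

Patterns thus correspond to words in which $U^{\pm1}$ and $L^{\pm1}$ alternate, beginning with the former and ending with the latter. We call these words admissible. Half filling means that the exponents of $U$ and of $L$ have the same sum.

For a real matrix $B$, define $\zeta(B)=B_{11}-B_{22}+i(B_{12}+B_{21})$, so that $\zeta(1)=0$, $\zeta(\sigma_z)=2$ and $\zeta(\sigma_\pm)=i$. We need three rules for half-filled patterns.

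(a) If $M(0,\lambda)=1+\lambda^nY+O(\lambda^{n+1})$ with $\zeta(Y)\ne0$, the QCP at $\lambda=0$ has order $n$ and $|g|=|\zeta(Y)|/p$. To see this, set $E=\lambda^nx$, so that

$$M-1=\lambda^n[\,Y+mx(\sigma_--\sigma_+)+O(\lambda)\,].$$

Since $\det M=1$, $Y$ is traceless and ${\rm tr}\,M-2=-\det(M-1)$. At $\lambda=0$ the determinant of the bracket is $[mx-(Y_{12}-Y_{21})/2]^2-|\zeta(Y)|^2/4$. Its two roots are simple and differ by $|\zeta(Y)|/m$, which gives the rule.

(b) If ${\rm tr}\,M(0,\lambda)>2$ for all real $\lambda\ne0$, there is no other QCP. No level can then pass through $E=0$ at non-zero $\lambda$, so the inequality $E_m<0<E_{m+1}$ extends from $|\lambda|>2$ to all $\lambda\ne0$.

(c) If $B$ is admissible, so is $M=B^TB$, because $U^T=L$. The corresponding pattern obeys $s_{p+1-n}=-s_n$ and is half-filled, and

$${\rm tr}\,M(0,\lambda)=2+|\zeta(B)|^2 .\tag{20}$$

Reflection combined with $\psi_n\to(-1)^n\psi_n$ makes the spectrum symmetric about $E=0$. The QCPs are therefore exactly the real zeros of $\zeta(B)$. Since $M(0,\lambda)$ is symmetric, rule (a) and Eq. (20) show that the order at $\lambda=0$ is the order of vanishing of $\zeta(B)$.

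The simplest case is the alternating pattern, $M(0,\lambda)=UL$, with $\nu=|g|=1$ and no other QCP. Since $I_1=1$, Eq. (6) gives $E_r\simeq1/(\pi\sqrt{2J_1\tau})$, in agreement with the Landau-Zener integral of Ref. [4].

Two of the period 8 patterns listed in Ref. [4] fall under rule (c). After a cyclic shift, $(++-+--+-)$ has $B=ULU^{-1}L^{-1}$ and $\zeta(B)=\lambda^2(\lambda^2+2)$. It has a single QCP, of order 2, and its exponent is indeed $2/3$.

For $(++++----)$, we instead have $B=(UL^{-1})^2$ and $\zeta(B)=\lambda^2(\lambda^2-2)$. The gap closes again at $J_3=\pm\sqrt2J_1$, where four sites of equal sign are transparent at zero energy. To first order in $E$ and $x=\lambda-\sqrt2$, Eq. (18) gives

$$M-1=-4\sqrt2\,x\,\sigma_z+8E(\sigma_--\sigma_+),$$

so that $E^2\simeq x^2/2+\theta^2/64$. These two QCPs have order 1, with $|g_j|=1/\sqrt2$ and $|v_j|=1/8$, and they dominate the one at $\lambda=0$. The phase between them is fast, for either sign of $\kappa$. We may thus replace $P$ in Eq. (3) by $2P_0(1-P_0)$, where $P_0$ is given by Eq. (15). The Gaussian integrals yield

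$$E_r\simeq\frac{2^{1/4}(2-\sqrt2)}{\pi\sqrt{J_1\tau}} .\tag{21}$$

The exponent of this sector is therefore $1/2$. An expansion about $J_3=0$ misses the dominant contribution.

We now construct the patterns in (ii), for which such additional QCPs are absent. Define

$$D_0=L,\qquad D_{k+1}=D_kUD_k^{-1},\qquad V_k=U^{-1}D_{k+1}.\tag{22}$$

The exponents in $D_k$ form the paperfolding sequence. The same matrix recursion underlies Shimizu's lemma on discrete groups [14] and the folding lemma for continued fractions [15]. The word $D_k$ alternates, has $2^{k+1}-1$ letters, and begins and ends with $L^{\pm1}$. Hence $V_k$ is admissible, with period $p=2^{k+2}$. It is a commutator, so both exponent sums vanish and the pattern is half-filled.

If $(a_k,c_k)^T$ is the first column of $D_k$, then

$$D_{k+1}=\begin{pmatrix}1-\lambda a_kc_k&\lambda a_k^2\\-\lambda c_k^2&1+\lambda a_kc_k\end{pmatrix},\qquad V_k=\begin{pmatrix}1-\lambda a_kc_k+\lambda^2c_k^2&\lambda(a_k^2-1)-\lambda^2a_kc_k\\-\lambda c_k^2&1+\lambda a_kc_k\end{pmatrix}.$$

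Starting from $a_0=1$ and $c_0=\lambda$, we find that $c_k=\pm\lambda^{p/2-1}$ exactly, and that $a_k-1\simeq\pm\lambda^{p/4}$ for $k\ge1$. Therefore

$${\rm tr}\,V_k=2+\lambda^p ,\tag{23}$$

and rule (b) excludes every QCP except $\lambda=0$. Near that point, $V_0=1-\lambda^2\sigma_z+O(\lambda^3)$, while

$$V_k=1\pm2\lambda^{p/4+1}\sigma_++O(\lambda^{p/4+2}),\qquad k\ge1 .\tag{24}$$

In both cases rule (a) gives $\nu=p/4+1$ and $|g|=2/p$. This proves (ii), and Eq. (6) becomes

$$E_r\simeq\frac{I_{p/4+1}}{\pi}\left(\frac2p\right)^{4/(p+8)}(2J_1\tau)^{-(p+4)/(p+8)} .\tag{25}$$

The first member of this family is $(++--)$, so the $2/3$ law of Ref. [4] is now proved. The second is a cyclic shift of $(+++--+--)$. This pattern and its negative, a shift of $(++-++---)$, are the remaining two on the period 8 list. Their second-order couplings cancel, and their exponent is $3/4$. The third member is $(+---++-++--+++--)$, with exponent $5/6$.

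The growth of $\nu$ with $p$ in this family is within a factor of two of the largest possible for any pattern that satisfies $E_m\le0\le E_{m+1}$ at small $\lambda$. For such a pattern, $|\det h|\le C\Delta^2$ at $\theta=0$. The determinant is a polynomial in $\lambda$ of degree exactly $p$, so $\nu\le p/2$.

Finally, we prove (iii), for which we may assume $\nu\ge2$. We first ignore admissibility and use nested commutators, as in the Solovay-Kitaev algorithm [16]. The group commutator of $1+\lambda^iY+\dots$ and $1+\lambda^jY'+\dots$ is $1+\lambda^{i+j}[Y,Y']+\dots$. Starting from $X_1=U$, we build words $X_n=1+\lambda^nY_n+\dots$ in which $Y_n$ is a non-zero multiple of $\sigma_z$ for even $n$, and of $\sigma_+$ for odd $n$.

For even $n$, we write $n=i+j$ with $i,j$ odd and $|i-j|\le2$. We exchange $U$ and $L$ in $X_j$, and use $[\sigma_+,\sigma_-]=\sigma_z$. For odd $n$, we take $i$ and $j$ consecutive and use $[\sigma_z,\sigma_+]=2\sigma_+$. Each step has $i,j\le n/2+1$ and at most quadruples the length. For $n\ge2$, the length of $X_n$ is thus even and $O(n^2)$.

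The paperfolding words restore admissibility. Choose the smallest $k$ for which $q=2^k+1\ge\nu+2$, and set $V=V_k$. By Eq. (24), $D_{k+1}=U+O(\lambda^q)$, although this word begins and ends with $L^{\pm1}$. Its transpose equals $L+O(\lambda^q)$, and begins and ends with $U^{\pm1}$. In $X_\nu$ and $X_{\nu+1}$, we replace every letter standing in a position of the wrong parity by one of these two words or its inverse. The resulting words $\tilde X_\nu$ and $\tilde X_{\nu+1}$ are admissible, have length $O(\nu^3)$, and are unchanged through order $\lambda^{\nu+1}$.

We must still remove unwanted QCPs. Let $X$ be either $\tilde X_\nu$ or $\tilde X_\nu\tilde X_{\nu+1}$, and apply rule (c) to $B_l=V^lX$, where $l\ge1$. Since $q>\nu$, the QCP at $\lambda=0$ has order $\nu$ for every $l$. For real $\lambda\ne0$, Eq. (23) allows us to write ${\rm tr}\,V=2\cosh w$ with $w>0$. With $\hat V=V-\cosh w$, we have $V^l=\cosh lw+\hat V\sinh lw/\sinh w$. A QCP at this $\lambda$ therefore requires

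$$\zeta(X)+\frac{\tanh lw}{\sinh w}\,\zeta(\hat VX)=0 .\tag{26}$$

A real matrix with $\zeta=0$ has non-negative determinant, whereas $\det(\hat VX)=-\sinh^2w<0$. Hence $\zeta(\hat VX)\ne0$. As $\tanh lw$ is strictly increasing in $l$, a given $\lambda$ satisfies Eq. (26) for at most one $l$. Moreover, any such $\lambda$ is a root of

$$\mathcal R(\lambda)={\rm Im}\,[\,\zeta(X)^*\,\zeta(\hat VX)\,],$$

a polynomial of degree $O(\nu^3)$ which does not depend on $l$.

We can choose $X$ so that $\mathcal R$ is not identically zero. Eq. (24) gives $\zeta(\hat VX)\simeq\pm2i\lambda^q$. For even $\nu$, the leading coefficient of $\zeta(X)$ is real, so $\mathcal R$ has a non-zero term of order $\lambda^{\nu+q}$. For odd $\nu$, the values of $\zeta(X)$ for the two choices differ at leading order by a non-zero real multiple of $\lambda^{\nu+1}$. The values of $\zeta(\hat VX)$ differ only by $O(\lambda^{\nu+1+q})$. The two polynomials then have different coefficients of $\lambda^{\nu+1+q}$, and at least one is non-zero.

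With this choice, at most $\deg\mathcal R$ values of $l$ produce an additional QCP. Some $l\le\deg\mathcal R+1$ therefore produces none. Since $V$ has length $O(\nu)$, the pattern $B_l^TB_l$ has period $O(\nu^4)$. This proves (iii).

To conclude, the exponents of the half-filled periodic sectors of the Kitaev ladder are exactly the numbers $\nu/(\nu+1)$ with $\nu=1,2,3,\dots$. The exponent of a given sector is fixed by the lowest-order zero of its gap. Counting intermediate states at $J_3=0$ can underestimate it, because different paths may cancel, or overestimate it, because the gap may close again at finite $J_3$. Both effects already appear at period 8. Our results hold for a fixed pattern as $\tau\to\infty$. They leave open how the onset of the asymptotic regime depends on the period, and what replaces the power law in aperiodic sectors such as the infinite paperfolding pattern.
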